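\documentclass[12pt,prd,nopacs,tightenlines,nofootinbib]{revtex4}
\usepackage{bm}
\usepackage{slashed}
\usepackage{amsmath}

\begin{document}
\title{Upper bounds on the rare radiative $\Xi^{-}_{b}\to \Xi^-\gamma$ decay from the heavy quark expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The latest QCD calculations place the $\Xi_b^-\to\Xi^-\gamma$ branching ratio near $3\times10^{-5}$, three times the quark model value, but with large uncertainties. The LHCb limit $1.3\times10^{-4}$ is too weak to test them. We obtain two stronger upper bounds. The first follows from positivity and the heavy quark expansion, without baryon wave functions or an extrapolation in the momentum transfer. It reads $|f_2^T(0)|\le0.28\pm0.03$ for the decay form factor and $Br(\Xi_b^-\to\Xi^-\gamma)\le(4.1\pm0.9)\times10^{-5}$. The second uses the recent LHCb limit on $\Xi_b^-\to\Xi^-\mu^+\mu^-$ at large recoil, the form factor symmetry relations and an assumed range of form factor shapes. It gives $Br(\Xi_b^-\to\Xi^-\gamma)<(2.3^{+0.9}_{-0.8})\times10^{-5}$ at 90\% confidence level. Both bounds cut into the currently predicted range, and the quark model values satisfy both.
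\end{abstract}

\maketitle

\section{Introduction}

The decay $\Xi_b^-(bsd)\to\Xi^-(ssd)\gamma$ is induced by the $b\to s\gamma$ transition, which arises in the standard model (SM) only through loops. Its rate is controlled by one tensor form factor at $q^2=0$. The LHCb search \cite{LHCbg} found no signal and gave $Br(\Xi_b^-\to\Xi^-\gamma)<1.3\,(0.6)\times10^{-4}$ at 95\% (90\%) confidence level (CL). In 2026 LHCb observed the related decay $\Xi_b^-\to\Xi^-\mu^+\mu^-$ \cite{LHCbmu}.

Theoretical predictions differ widely. Davydov, Faustov and Galkin \cite{DFG} obtained $(0.95\pm0.15)\times10^{-5}$ in the relativistic quark model. Similar values follow from $SU(3)$ flavor symmetry \cite{SU3} and the light-front quark model \cite{LFQM}, while light-cone sum rules give results from $1\times10^{-5}$ to $3\times10^{-4}$ \cite{Liu,Olamaei,Aliev}. The most advanced calculations are the lattice QCD study of Farrell and Meinel \cite{FM} and the next-to-leading order sum rules of Wang \cite{Wang} in soft-collinear effective theory (SCET). The latter give $(2.97^{+2.63}_{-1.81})\times10^{-5}$, close to the lattice value. The lattice result requires a long extrapolation to $q^2=0$, and the SCET result depends strongly on the $\Xi_b$ distribution amplitudes. Constraints free of these two uncertainties are therefore needed.

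In this paper we first bound the form factor with an inclusive sum rule. Such sum rules were introduced by Bigi, Shifman, Uraltsev and Vainshtein \cite{BSUV}. Boyd and Rothstein \cite{BR} applied them to heavy-to-light meson transitions and obtained upper bounds from the zeroth moment. Chiang \cite{Chiang} sharpened the upper bounds for heavy-to-heavy transitions using higher moments. Our new ingredient is a weight which vanishes at the maximum of the inclusive photon spectrum and cancels the $1/m_b$ correction to its second moment. Since the $\Xi^-$ line lies far from this maximum, the resulting bound on the rate is about seven times stronger than the zeroth-moment one. We then use the known large-recoil relations \cite{FY,MW} to convert the dimuon data into a second, independent limit. To our knowledge neither bound has been given before.

\section{Effective Hamiltonian}

Neglecting the $s$ quark mass, we write the effective Hamiltonian for the $b\to s\gamma$ transition as
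\begin{equation}
{\cal H}^{\rm eff}=-\frac{G_F\,e}{4\pi^2\sqrt2}V_{tb}V_{ts}^*\,{\cal C}_7\,\bar m_b\,\bar s\sigma^{\mu\nu}Rb\,F_{\mu\nu},\qquad R=\frac{1+\gamma_5}{2}.
\end{equation}
The $\overline{\rm MS}$ mass $\bar m_b$ and the tensor current are taken at $\mu=4.2$ GeV. The coefficient ${\cal C}_7$ includes the vertex corrections from the four-quark and chromomagnetic operators \cite{BFS,BB}, which increase the magnitude of the leading-order value $-0.31$ used in Ref.~\cite{DFG}. We take
\begin{equation}
{\cal C}_7=-0.38\pm0.02
\end{equation}
and neglect its small phase. The error also covers the spectator contributions, which change the rate by about 4\% in the calculation of Ref.~\cite{Wang}.

For a real photon with momentum $q=Q-P$ and polarization $\epsilon$ the hadronic matrix element is
\begin{equation}\label{ff}
\langle\Xi^-(P)|\bar s\,i\sigma^{\mu\nu}\epsilon^*_\mu q_\nu R\,b|\Xi_b^-(Q)\rangle=-T\,\bar u_\Xi\, i\sigma^{\mu\nu}\epsilon^*_\mu q_\nu R\,u_{\Xi_b}.
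\end{equation}
Here $T=f_2^T(0)=g_2^T(0)$ in the notation of Ref.~\cite{DFG}, and $|T|=h_\perp(0)$ in that of Ref.~\cite{FM}. With $M=m_{\Xi_b}$, the decay rate is
\begin{equation}\label{rate}
\Gamma=\frac{G_F^2\alpha(0)}{32\pi^4}|V_{tb}V_{ts}^*|^2\,\bar m_b^2\,{\cal C}_7^2\,y_0^3\,T^2,\qquad y_0=\frac{M^2-m_\Xi^2}{M},
\end{equation}
where $y_0$ is twice the photon energy.

\section{Heavy quark sum rule}

We work in the $\Xi_b^-$ rest frame, $Q=Mv$, and put $q=yn/2$ with $n=(1,0,0,1)$. The current in Eq.~(\ref{ff}) is proportional to $J^i=\bar s\gamma^i\slashed nRb$, $i=1,2$. We define the spectral function, averaged over the $\Xi_b^-$ spin, by
\begin{equation}\label{W}
W(y)=\frac1{4M}\sum_{X,i}(2\pi)^3\delta^4(Q-q-P_X)\,\big|\langle X|J^i|\Xi_b^-\rangle\big|^2 .
\end{equation}
The inclusive photon spectrum produced by this current is proportional to $y^3W(y)$. For $X=\Xi^-$ the spin-averaged trace equals $4(n\cdot Q)(n\cdot P)T^2=4M^2T^2$, and the phase space gives $\delta(P^2-m_\Xi^2)=\delta(y-y_0)/M$. Thus
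\begin{equation}\label{pole}
W(y)=T^2\delta(y-y_0)+W_{\rm cont}(y),\qquad W_{\rm cont}(y)\ge0 .
\end{equation}

For a free quark $W=\delta(y-m_b)$. Comparing the exclusive and total rates then gives the zeroth-moment bound $T^2\lesssim(m_b/y_0)^3=0.58$. It is weak because most of the spectrum lies near $y=m_b$, at a distance
\begin{equation}
D=y_0-m_b\approx0.92\ {\rm GeV}
\end{equation}
from the $\Xi^-$ line. To suppress this region we put $\omega=m_b-y$ and consider
\begin{equation}\label{S}
S=\int dy\,\frac{y}{m_b}\,w(\omega)\,W(y),\qquad w(\omega)=\omega^2(\Delta-\omega)\,\theta(\Delta-\omega),
\end{equation}
with $0<\Delta<m_b$. Polynomials of this form are familiar from the Chebyshev--Markov inequalities \cite{KN}. The integrand is nonnegative, and the $\Xi^-$ line is at $\omega=-D$. Dropping $W_{\rm cont}$ we get the exact inequality
\begin{equation}\label{bound}
T^2\le\frac{m_b}{y_0}\,\frac{S}{D^2(D+\Delta)} .
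\end{equation}

We now calculate $S$. The function $W$ is the discontinuity of the forward amplitude of two currents. This amplitude has a cut at $y\le y_0$ and a distant cut at $y\gtrsim3m_b$ from states with two $b$ quarks. Therefore $S$ equals a contour integral which approaches the cut only at $\omega=\Delta$, where the weight vanishes. On this contour we use the operator product expansion, with the usual assumption of quark-hadron duality. We choose
\begin{equation}
u_0\equiv\Delta/m_b=0.3 .
\end{equation}
This is the cut $E_\gamma>1.6$ GeV which is standard for $B\to X_s\gamma$. Here it includes hadronic masses up to 3.9 GeV.

At tree level the $s$ quark propagates in the background gluon field with momentum ${\cal P}=m_bv-q+k$, where $k_\mu=iD_\mu$ acts on the rephased field $b_v$. Through order $1/m_b$, terms containing the $b$ quark spin have zero spin-averaged expectation value, since the light degrees of freedom of $\Xi_b$ have spin zero. The spin-independent term linear in the chromomagnetic field vanishes by reflection symmetry. Using $\sum_i\slashed n\gamma^i\gamma^\rho\gamma^i\slashed n=4n^\rho\slashed n$ we are left with
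\begin{equation}\label{ope}
W=-\frac1\pi\,{\rm Im}\,\frac1{2M}\Big\langle\Xi_b\Big|\bar b_v\,\slashed n\,\frac12\Big\{n\cdot{\cal P},\frac1{{\cal P}^2+i0}\Big\}b_v\Big|\Xi_b\Big\rangle .
\end{equation}
Here $n\cdot{\cal P}=m_b+k_0-k_z$ and ${\cal P}^2=\frac12\{n\cdot{\cal P},\,\omega+k_0+k_z\}-{\bf k}_\perp^2$. Expanding to first order in $1/m_b$, we find that $k_0-k_z$ cancels:
\begin{equation}
\frac12\Big\{n\cdot{\cal P},\frac1{{\cal P}^2}\Big\}=\frac1{\omega-\Omega}+O(1/m_b^2),\qquad
\Omega=-k_0-k_z+\frac{{\bf k}_\perp^2}{m_b}.
\end{equation}

Next we express $b_v$ through its upper component $h$. For any operator $O$ built from $k_\mu$ this replaces $\bar b_v\slashed nOb_v$ by $\bar h\,[O-\{k_z,O\}/(2m_b)]\,h$. The spin-independent equation of motion is $k_0h={\bf k}^2h/(2m_b)$, so in the correction term we can put $-k_zh=\Omega h$. The correction then multiplies $W$ by $1+\omega/m_b$. This is canceled by the factor $y/m_b=1-\omega/m_b$, which was included in Eq.~(\ref{S}) for this purpose:
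\begin{equation}\label{natural}
\frac y{m_b}W(y)=\big\langle\delta(\omega-\Omega)\big\rangle+O(1/m_b^2),\qquad
\langle O\rangle\equiv\frac{\langle\Xi_b|\bar hOh|\Xi_b\rangle}{2M}.
\end{equation}
Hence $S=\Delta\langle\Omega^2\rangle-\langle\Omega^3\rangle$ at tree level. We introduce the kinetic and Darwin parameters $\mu_\pi^2=\langle{\bf k}^2\rangle$ and $\rho_D^3=-\langle k^jk_0k^j\rangle$. Parity, rotational invariance and the equation of motion give, up to $O(1/m_b^2)$,
\begin{equation}\label{mom}
\langle\Omega^2\rangle=\frac{\mu_\pi^2}3,\qquad
\langle\Omega^3\rangle=\frac{\rho_D^3}3+\frac1{m_b}\Big\langle\frac12\{k_z^2,{\bf k}_\perp^2\}+k_z{\bf k}_\perp^2k_z-k_z^4\Big\rangle .
\end{equation}
As a check, multiplying Eq.~(\ref{natural}) by $(1-\omega/m_b)^2$ reproduces the known second moment of the photon spectrum, $\mu_\pi^2/3-2\rho_D^3/(3m_b)$ \cite{Bauer}.

The last term in Eq.~(\ref{mom}) has dimension seven. If commutators are neglected it equals $\langle{\bf k}^4\rangle/(15m_b)$, which is about $0.007$ GeV$^3$ for a Gaussian momentum distribution and lowers $S$. We omit it and include it in the uncertainty.

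The $\Xi_b$ baryon also contains a valence $s$ quark, which can be interchanged with the energetic one by gluon exchange. With $p=m_bv-q$, this adds to the propagator $i\slashed p/p^2$ the term
\begin{equation}
-ig_s^2\,\frac{\slashed p\,\gamma^\alpha t^a\,(s\bar s)\,\gamma_\alpha t^a\,\slashed p}{(p^2)^3}\ \to\ -\frac{2i}3\,g_s^2n_s\,\frac{(v\cdot p)\,\slashed p}{(p^2)^3}.
\end{equation}
On the right we made the Fierz transformation and kept the most singular part. We also used the valence approximation, in which the $bs$ pair is antisymmetric in color and $n_s>0$ is the $s$ quark density at the $b$ quark. Since $p^2=m_b\omega$ and $v\cdot p\simeq m_b/2$, the second moment changes by $-g_s^2n_s/(3m_b)$. For a typical $n_s\approx0.02$ GeV$^3$ this lowers $S$ by $0.008$ GeV$^3$. We omit this term too, which only weakens the bound.

We turn to the radiative corrections. Let $a=4\alpha_s/(3\pi)$ and let $m_p$ be the pole mass. The one-loop spectrum of a quark at rest is \cite{AG,LLMW,Blokland}
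\begin{equation}
y^3W\,|dy|=m_p^3\Big\{(1+ac_0)\,\delta(u)+a\,[G(u)]_+\Big\}du,\qquad u=1-\frac y{m_p},
\end{equation}
where the plus distribution is defined on $[0,1]$ and
\begin{equation}
c_0=\frac43-\frac{\pi^2}3+\ln\frac{m_b}\mu,\qquad
G(u)=-\frac{\ln u}u-\frac7{4u}-\Big(1-\frac u2\Big)\ln u+\frac{6+3u-2u^2}4 .
\end{equation}
We define $m_b$, $\mu_\pi^2$ and $\rho_D^3$ in the kinetic scheme with the cutoff $\mu_k=1$ GeV \cite{BSU}:
\begin{gather}
m_p=m_b(1+a\eta),\qquad \eta=\frac{4\mu_k}{3m_b}+\frac{\mu_k^2}{2m_b^2},\nonumber\\
\mu_\pi^2\big|_{\rm pole}=\mu_\pi^2-a\mu_k^2,\qquad \rho_D^3\big|_{\rm pole}=\rho_D^3-\frac23a\mu_k^3 .\label{kin}
\end{gather}
Let $N_j$ be the integral of $(\omega/m_b)^j\,(y/m_b)W$ over $\omega<\Delta$ for the quark spectrum. To first order in $a$,
\begin{equation}
N_0=1+a(c_0+H_0+\eta),\qquad N_1=a(H_1-\eta),\qquad N_{2,3}=aH_{2,3},
\end{equation}
where $H_0=2H_1-H_2-\int_{u_0}^1G\,du$ and, for $j\ge1$,
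\begin{equation}\label{H}
H_j=\int_0^{u_0}\frac{u^jG(u)}{(1-u)^2}\,du=\sum_{i=0}^\infty\frac{u_0^{i+j}}{i+j}\bigg[l_i\Big(\frac1{i+j}-\ln u_0\Big)-r_i\bigg].
\end{equation}
The coefficients are $l_0=1$, $l_i=3(i+1)/2$ for $i\ge1$, and $r_0=7/4$, $r_1=2$, $r_i=3/2$ for $i\ge2$. The quark at rest contributes $am_b^3(u_0H_2-H_3)$ to $S$.

The coefficient of $\mu_\pi^2$, including its radiative corrections, is fixed by reparametrization invariance \cite{LM,EGN}. It is found by boosting the quark spectrum with a velocity $\beta$, where $\beta^2=\mu_\pi^2/m_p^2$, and averaging over directions. The boost divides the rate by $\gamma=(1-\beta^2)^{-1/2}$ and sends $y\to\gamma y(1+\beta\cos\theta)$. A function $\Phi(y)$ integrated with $y^3W$ therefore acquires the correction
\begin{equation}
\frac{\mu_\pi^2}{m_p^2}\Big(-\frac12\Phi+\frac12y\Phi'+\frac16y^2\Phi''\Big).
\end{equation}
In our case $\Phi=w/(m_by^2)$, and its second derivative contains a delta function at the cut. The contribution to $S$ is
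\begin{equation}
\frac{\mu_\pi^2m_b^3}{6m_p^2}\Big[2u_0N_0-(6+2u_0)N_1+(9-3u_0)N_2+au_0^2G(u_0)\Big]=\frac{\Delta\mu_\pi^2}3\,(1+a\kappa),
\end{equation}
with
\begin{equation}
\kappa=c_0+H_0+\frac{6\eta-(6+2u_0)H_1+(9-3u_0)H_2+u_0^2G(u_0)}{2u_0}.
\end{equation}

Collecting all terms and using Eq.~(\ref{kin}) we obtain
\begin{equation}\label{Sfinal}
S=\frac{\Delta\mu_\pi^2-\rho_D^3}3\,(1+a\kappa)+aS_1,\qquad
S_1=m_b^3(u_0H_2-H_3)-\frac{\Delta\mu_k^2}3+\frac{2\mu_k^3}9 .
\end{equation}
We have not calculated the $O(\alpha_s)$ coefficient of $\rho_D^3$. In Eq.~(\ref{Sfinal}) we gave it the same factor as $\mu_\pi^2$. Since $\kappa<0$, this choice yields a weaker bound than the tree-level coefficient would.

It remains to fix the two hadronic parameters. The fit to inclusive semileptonic $B$ decays gives $m_b=4.573(12)$ GeV and $\mu_\pi^2(B)=0.454(43)$ GeV$^2$ \cite{FG}. The baryon parameter follows from the standard mass relation (see, e.g., Ref.~\cite{Gratrex})
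\begin{equation}
\big[\mu_\pi^2(\Xi_b)-\mu_\pi^2(B)\big]\Big(\frac1{2m_c}-\frac1{2m_b}\Big)=(m_{\Xi_c}-\bar m_D)-(m_{\Xi_b}-\bar m_B)\approx15\ {\rm MeV},
\end{equation}
where all masses are averaged over isospin, and the meson masses also over spin. The difference is $0.05$ GeV$^2$ for $m_c=1.3$ GeV, and $0.09$ GeV$^2$ if the quark masses are replaced by the meson masses. Allowing it a 100\% uncertainty, we take $\mu_\pi^2=(0.52\pm0.08)$ GeV$^2$.

For $\rho_D^3$ a lower bound suffices, because $S$ decreases as $\rho_D^3$ grows. In the heavy quark limit the small velocity sum rules \cite{BSUV,BSU,SV} read
\begin{equation}
\bar\Lambda=2\int_0^{\mu_k}\varepsilon\,d\tau,\qquad \mu_\pi^2=3\int_0^{\mu_k}\varepsilon^2d\tau,\qquad \rho_D^3=3\int_0^{\mu_k}\varepsilon^3d\tau .
\end{equation}
Here $d\tau\ge0$ is the strength of transitions to states with excitation energy $\varepsilon$, and $\bar\Lambda=M-m_b-\mu_\pi^2/(2m_b)=1.167$ GeV. The Cauchy--Schwarz inequality then yields the known constraint
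\begin{equation}\label{rho}
\rho_D^3\ge\frac{2(\mu_\pi^2)^2}{3\bar\Lambda}=0.154\ {\rm GeV}^3 .
\end{equation}
We use this smallest allowed value in Eq.~(\ref{Sfinal}).

\section{Rare radiative decay rate}

\begin{table}
\caption{Input parameters. The error of $m_b$ is enlarged with respect to Ref.~\cite{FG}.}
\label{tab:in}
\begin{center}
\begin{tabular}{cc@{\qquad}cc}
\hline
Quantity & Value & Quantity & Value\\ \hline
$G_F$ & $1.166\times10^{-5}$ GeV$^{-2}$ & $M$ & 5.7970 GeV\\
$\alpha(0)$, $\alpha(m_b)$ & $1/137.0$, $1/133$ & $m_\Xi$ & 1.3217 GeV\\
$|V_{tb}V_{ts}^*|$ & $0.041\pm0.001$ & $\bar m_b$ & 4.18 GeV\\
$\tau_{\Xi_b}$ & $(1.572\pm0.040)$ ps & $m_b$ & $(4.573\pm0.020)$ GeV\\
$\alpha_s(2\ {\rm GeV})$ & 0.30 & $\mu_\pi^2$ & $(0.52\pm0.08)$ GeV$^2$\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{table}
\caption{Calculated quantities entering Eqs.~(\ref{bound}) and (\ref{Sfinal}).}
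\label{tab:calc}
\begin{center}
\begin{tabular}{cc@{\qquad}cc@{\qquad}cc}
\hline
Quantity & Value & Quantity & Value & Quantity & Value\\ \hline
$y_0$ & 5.496 GeV & $H_0$ & 0.5562 & $c_0$ & $-1.871$\\
$D$ & 0.923 GeV & $H_1$ & 0.3459 & $\eta$ & 0.3155\\
$\Delta$ & 1.372 GeV & $H_2$ & 0.03656 & $\kappa$ & $-1.34$\\
$G(u_0)$ & 0.883 & $H_3$ & 0.00642 & $S_1$ & 0.200 GeV$^3$\\ \hline
\end{tabular}
\end{center}
\end{table}

The inputs are listed in Table~\ref{tab:in} and the intermediate results in Table~\ref{tab:calc}. With $a=0.127$ we find
\begin{equation}
S\le(0.186\times0.829+0.025)\ {\rm GeV}^3=(0.180\pm0.032)\ {\rm GeV}^3 .
\end{equation}
The error is the sum in quadrature of the following contributions, in GeV$^3$:
\begin{itemize}
\item $0.017$ from $\mu_\pi^2$, with $\rho_D^3$ varied according to Eq.~(\ref{rho});
\item $0.011$ from a further variation of $\rho_D^3$ by $0.04$ GeV$^3$, which allows for the $1/m_b$ corrections to Eq.~(\ref{rho}) and the uncalculated $\alpha_s\rho_D^3$ term;
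\item $0.016$ and $0.013$ from independent 50\% variations of the terms $a\kappa$ and $aS_1$;
\item $0.015$ for the omitted power corrections and duality violation.
\end{itemize}
The last three items are estimates of truncation errors. The final one is about twice each of the omitted terms evaluated in Sec.~III. The nonperturbative tail beyond the cut is expected to be smaller: a gamma distribution with variance $\mu_\pi^2/3$ and third moment $\rho_D^3/3$ would add $0.003$ GeV$^3$.

Substituting $S$ into Eq.~(\ref{bound}) and including the 6\% error due to $m_b$, we get
\begin{equation}\label{Tres}
T^2\le0.077\pm0.014,\qquad |f_2^T(0)|=|g_2^T(0)|\le0.28\pm0.03 .
\end{equation}
This is a QCD result and does not depend on the Wilson coefficients. In the SM Eq.~(\ref{rate}) gives $Br=(5.35\pm0.64)\times10^{-4}\,T^2$, and thus
\begin{equation}\label{res1}
Br(\Xi_b^-\to\Xi^-\gamma)\le(4.1\pm0.9)\times10^{-5}.
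\end{equation}
If the uncertainty is treated as Gaussian, the one-sided 95\% limit is $5.6\times10^{-5}$.

The method can be tested on $B^0\to K^{*0}\gamma$, whose rate has the same form (\ref{rate}). For a meson, $S$ contains the additional spin-orbit term $\Delta\rho_{LS}^3/(3m_b)$ \cite{Bauer}. With $\mu_\pi^2=0.454$ GeV$^2$, $\rho_D^3=0.176$ GeV$^3$ and $\rho_{LS}^3=-0.113$ GeV$^3$ \cite{FG} we have $S=0.138$ GeV$^3$ and $D=0.555$ GeV. The resulting bound is $9\times10^{-5}$. The measured branching ratio, $4.2\times10^{-5}$ \cite{PDG}, satisfies it and is about half as large.

We now derive the second limit. For the bin $0.1<q^2<8.0$ GeV$^2$ LHCb finds \cite{LHCbmu} (we take the value as quoted in Ref.~\cite{Wang})
\begin{equation}\label{mulimit}
\Big\langle\frac{dBr(\Xi_b^-\to\Xi^-\mu^+\mu^-)}{dq^2}\Big\rangle_{\rm bin}<4.7\times10^{-8}\ {\rm GeV}^{-2}\qquad(90\%\ {\rm CL}).
\end{equation}
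At large recoil all ten helicity form factors equal one function $\xi(q^2)$, up to radiative and power corrections \cite{FY,MW}, so that $|\xi(0)|=|T|$.

About three quarters of the rate in this bin comes from the longitudinal amplitudes, which are governed by the vector and axial form factors $f_+$ and $g_+$. Their normalization follows from heavy quark spin symmetry alone. Indeed, in the static limit the matrix element of $\bar s\Gamma b$ is $\bar u_\Xi(F_1+F_2\slashed v)\Gamma u_{\Xi_b}$ \cite{MRR}. At $q^2=0$ the matrices $\Gamma=\slashed q$, $\slashed q\gamma_5$ and $\gamma^i\slashed q$ all satisfy $\slashed q\Gamma=0$. Writing $v=(P+q)/M$, we see that $|f_+(0)|$, $|g_+(0)|$ and $|T|$ all equal $|F_1+F_2m_\Xi/M|$.

Let $t_\pm=(M\pm m_\Xi)^2$ and $x_\pm=1-q^2/t_\pm$. For equal form factors and massless muons the helicity amplitudes of Ref.~\cite{BFvD} give
\begin{equation}\label{dG}
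\frac{d\Gamma}{dq^2}=\frac{G_F^2\alpha^2(m_b)}{1536\pi^5}|V_{tb}V_{ts}^*|^2\,y_0^3\,\xi^2(q^2)\sqrt{x_+x_-}\;\Sigma(q^2),
\end{equation}
\begin{equation}
\Sigma=\sum_\pm x_\mp\bigg[(C_9^2+C_{10}^2)\Big(1+\frac{2q^2}{t_\pm}\Big)+\frac{12\bar m_b{\cal C}_7C_9}{\sqrt{t_\pm}}+4\bar m_b^2{\cal C}_7^2\Big(\frac1{t_\pm}+\frac2{q^2}\Big)\bigg].
\end{equation}
For the SM values $C_9=4.2$ and $C_{10}=-4.1$ \cite{Altm}, with $q^2$ in GeV$^2$,
\begin{equation}
\Sigma=\frac{40.4}{q^2}+39.1+3.29\,q^2-0.136\,q^4 .
\end{equation}
In the ratio of Eqs.~(\ref{dG}) and (\ref{rate}) the normalization of the form factor, the CKM elements and the lifetime cancel:
\begin{equation}\label{ratio}
{\cal R}\equiv\frac{\langle dBr/dq^2\rangle_{\rm bin}}{Br(\Xi_b^-\to\Xi^-\gamma)}=\frac{\alpha^2(m_b)}{48\pi\alpha(0)\,\bar m_b^2{\cal C}_7^2}\bigg\langle\frac{\xi^2(q^2)}{\xi^2(0)}\sqrt{x_+x_-}\;\Sigma\bigg\rangle_{\rm bin}.
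\end{equation}

For the shape we assume $\xi(q^2)\propto(1-q^2/M^2)^{-\nu}$ with $\nu=2\pm1$. This range extends from a single pole to the asymptotic law of the soft overlap, $\nu=3$ \cite{FY}. The hard scattering contribution has $\nu=2$ \cite{WW}. The muon mass matters only in the $1/q^2$ term, where it reduces $\int dq^2/q^2$ from $4.38$ to $4.34$. For $\nu=1,2,3$ the bin average in Eq.~(\ref{ratio}) equals $78$, $101$ and $134$, and the prefactor is $2.04\times10^{-5}$ GeV$^{-2}$. Thus
\begin{equation}
{\cal R}=(1.60,\ 2.06,\ 2.73)\times10^{-3}\ {\rm GeV}^{-2},
\end{equation}
and Eq.~(\ref{mulimit}) gives the limits $(2.9,\ 2.3,\ 1.7)\times10^{-5}$, respectively.

We estimate the other uncertainties of the limit, in units of $10^{-5}$, as follows. A 10\% violation of the relation between the vector and tensor form factors gives $^{+0.5}_{-0.4}$. A shift of $C_9$ by $\pm1$ gives $\mp0.4$; it allows for nonlocal charm effects and for the deficit seen in the mesonic $b\to s\mu^+\mu^-$ rates. The error of ${\cal C}_7$ gives $\pm0.2$. Adding these in quadrature to the shape uncertainty we find
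\begin{equation}\label{res2}
Br(\Xi_b^-\to\Xi^-\gamma)<(2.3^{+0.9}_{-0.8})\times10^{-5}\qquad(90\%\ {\rm CL}).
\end{equation}
The confidence level refers to the measurement and the quoted error to the conversion factor ${\cal R}$. This limit is stronger than Eq.~(\ref{res1}) but rests on more assumptions. Like the direct LHCb limit, it also depends on the branching ratio of the normalization mode $\Xi_b^-\to\Xi^-J/\psi$, which does not enter Eq.~(\ref{res1}).

\begin{table}
\caption{Predictions and upper bounds for $Br(\Xi_b^-\to\Xi^-\gamma)$ in units of $10^{-5}$.}
\label{tab:comp}
\begin{center}
\begin{tabular}{lc}
\hline
Approach & Value\\ \hline
Light-cone sum rules \cite{Liu} & $30.3\pm1.0$\\
Light-cone sum rules \cite{Aliev} & $4.8\pm1.3$\\
SCET sum rules \cite{Wang} & $2.97^{+2.63}_{-1.81}$\\
$SU(3)$ flavor symmetry \cite{SU3} & $1.23\pm0.64$\\
Light-front quark model \cite{LFQM} & $1.1\pm0.1$\\
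Light-cone sum rules \cite{Olamaei} & $1.08^{+0.63}_{-0.49}$\\
Relativistic quark model \cite{DFG} & $0.95\pm0.15$\\ \hline
Direct search, 95\% (90\%) CL \cite{LHCbg} & $<13\ (6)$\\
This paper, sum rule & $\le4.1\pm0.9$\\
This paper, dimuon data, 90\% CL & $<2.3^{+0.9}_{-0.8}$\\ \hline
\end{tabular}
\end{center}
\end{table}

Table~\ref{tab:comp} confronts the bounds with the existing results. At equal confidence level each of them is more than twice as strong as the direct limit. The prediction of Ref.~\cite{Liu} is excluded by the sum rule alone. The central value of Ref.~\cite{Aliev}, which the direct search allows, lies above both bounds. The one-standard-deviation range of the SCET calculation extends to $5.6\times10^{-5}$, and its upper part is disfavored by both. The limit (\ref{res2}) also lies below the SCET central value, and the lattice result \cite{FM} is close to that value. Given the uncertainties this is not a contradiction, but it favors the lower part of the predicted range. All predictions near $1\times10^{-5}$ are allowed. In particular, the quark model form factor $|T|=0.144$ \cite{DFG} is about half of the bound (\ref{Tres}).

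\section{Conclusion}

We have bounded the $\Xi_b^-\to\Xi^-\gamma$ branching ratio in two independent ways. First, we constructed a positive sum rule whose weight vanishes both at the peak of the photon spectrum and at the energy cut. We evaluated it with the kinetic and Darwin terms and the $O(\alpha_s)$ and $O(\alpha_s\mu_\pi^2)$ corrections. Apart from masses, its only hadronic input is $\mu_\pi^2$. It gives $|f_2^T(0)|\le0.28\pm0.03$ and $Br\le(4.1\pm0.9)\times10^{-5}$. Second, we converted the LHCb dimuon limit at large recoil into $Br<(2.3^{+0.9}_{-0.8})\times10^{-5}$, using the form factor symmetry relations and an assumed range of shapes.

Both results are one-sided. They narrow the range left open by the direct search and the latest QCD calculations, but they do not provide a new central value or a lower bound. The inequality (\ref{bound}) is exact, while its numerical value carries the usual truncation and duality uncertainties of the heavy quark expansion. The bound (\ref{Tres}) can be imposed at $q^2=0$ in future lattice fits, where the extrapolation is least constrained. Within the SM, observing this decay should require a sensitivity of about $3\times10^{-5}$ or better.

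\end{document}
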